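# Stability of topological order: an elementary proof with strictly local operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the stability theorem of Bravyi, Hastings and Michalakis for commuting-projector Hamiltonians, in the full form stated by Bravyi and Hastings. It covers every dimension, every spectral band, and perturbations that decay exponentially in the diameter of their support. The proof uses no Lieb–Robinson bound, quasi-adiabatic continuation, filter function or cluster expansion. Its tools are a geometric series, Taylor's formula and the min–max principle.

## 1. Introduction

### The theorem

Let $\Lambda=\mathbb Z_L^D$ carry the $\ell^\infty$ distance $d$, and put a finite-dimensional Hilbert space at each site. A *cube of side* $\ell\le L$ is a translate of $\{1,\dots,\ell\}^D$. Let
$$H_0=\sum_A Q_A ,$$
where $A$ runs over the cubes of side 2 and the $Q_A$ are commuting orthogonal projectors, with $Q_A$ supported in $A$. For $B\subseteq\Lambda$ put $P_B=\prod_{A\subseteq B}(1-Q_A)$. Write $P=P_\Lambda$ and assume $P\ne0$.

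We assume the two conditions of [1], for an integer $1\le L^*\le L$. For every operator $O$ supported in a cube $B$ of side at most $L^*$:

- **TQO-1.** $POP$ is a multiple of $P$.
- **TQO-2.** If $OP=0$, then $OP_{B^+}=0$, where $B^+$ is the set of sites within distance 1 of $B$.

The perturbation is $V=\sum_B V_B$, summed over all cubes. Each $V_B$ is Hermitian and supported in $B$, and $\|V_B\|\le Je^{-\mu\ell}$ if $B$ has side $\ell$. Here $\mu>0$.

**Theorem 1.** *There is $J_0>0$, depending only on $D$ and $\mu$, such that for $J\le J_0$ there are a unitary $U$ and a real number $E$ with*
$$(1-c_1J)H_0-\delta\ \le\ U(H_0+V)U^*-E\ \le\ (1+c_1J)H_0+\delta, \tag{1}$$
*where*
$$c_1=\frac1{4J_0},\qquad \delta=\frac{2J}{J_0}\,L^D\exp\!\big(-\tfrac12\ln^2L^*\big).$$

Suppose the $j$-th smallest eigenvalue of $H_0$ is $k$. By (1) and the min–max principle, the $j$-th smallest eigenvalue of $H_0+V-E$ lies in
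$$I_k=[\,k(1-c_1J)-\delta,\ k(1+c_1J)+\delta\,].$$
If $L^*\ge L^a$ with $a>0$, as assumed in [1], then $\delta$ is $J$ times a quantity that decays faster than any power of $L$. So Theorem 1 contains the whole of the main theorem of [1].

### Previous proofs

Bravyi, Hastings and Michalakis [2] gave the first proof. It iterates unitary transformations generated by quasi-local Hamiltonians and controls them by Lieb–Robinson bounds. For $L^*$ proportional to $L$ it gives $\delta=\mathrm{poly}(L)\exp(-cL^{3/8})$.

The simplest proof of the full theorem that I know is that of Bravyi and Hastings [1]. It uses:

- two Lieb–Robinson estimates, which it quotes without proof;
- exact quasi-adiabatic continuation;
- a second filter function, to make each term commute with $P$;
- a resummation of quasi-local terms into local terms that annihilate $P$;
- a relative norm bound, proved with coarse-grained syndromes;
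- a continuity argument for the gap.

Michalakis and Zwolak [3] and Nachtergaele, Sims and Young [4] extended this strategy to non-commuting frustration-free Hamiltonians. They use a form bound in place of the norm bound, and keep the quasi-local machinery.

The other methods I know treat different classes of models. De Roeck, Khemani, Li, O'Dea and Rakovszky [5] and Yin and Lucas [6] obtain exponentially small splitting on general graphs. They require a Pauli stabilizer Hamiltonian, and a perturbation that decays exponentially in the *number of sites* of its support. The low-temperature expansion of [7] also concerns stabilizer models. The Lie–Schwinger method of [8, 9] starts from a product ground state.

### What is new

The theorem is known, and the contribution here is the proof. It needs none of the six ingredients listed above, and every interaction in the iteration has finite range.

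As in [2], we repeatedly rotate away the part of the perturbation that does not annihilate $P$. Three choices remove the locality analysis that makes [2] long.

1. We solve the linearized equation only approximately, by a *finite* geometric series applied to the ground space. The solution is strictly local.
2. We rotate by a circuit with $2^D$ layers. Its light cone is exact.
3. We add the long-range terms of $V$ only when the iteration reaches their scale. Until then they enter no estimate.

The remaining perturbation is then described by two numbers, a range and a strength. One step essentially squares the strength, while the range grows from $r$ to at most $r^{4/3}$. We can therefore afford to lose any fixed power of the range, and crude counting of terms suffices.

Several ideas are borrowed. The quadratic iteration, with a series that converges by relative boundedness, is from [2]. Local Schrieffer–Wolff transformations go back at least to [10], and products of strictly local rotations are used in [8, 9]. Identity (2) below is Corollary 1 of [1], and the use of a form bound follows [3]. Item 3 is analogous to Moser's smoothing technique [11]. Everything we need is proved in Sections 2–5. Section 6 is an optional sharpening of $\delta$.

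## 2. Local excitations

For real $r\ge0$, let $B(x,r)$ be the closed ball of radius $r$ about $x$. It is a cube of side at most $2r+1$.

An **$(r,\varepsilon)$-sum** is an operator $X=\sum_{x\in\Lambda}X_x$ in which each $X_x$ is Hermitian, is supported in $B(x,r)$, and has norm at most $\varepsilon$. It is **null** if $X_xP=0$ for all $x$. For example, $H_0$ is a null $(1,1)$-sum.

Let $G$ be the inverse of $H_0$ on the range of $1-P$, extended by zero on the range of $P$. Then $0\le G\le1$ and $H_0G=1-P$. The *excitations near $x$* form the linear space
$$\mathcal M(x,r)=\{\,OP:\ O\text{ is supported in }B(x,r)\text{ and }POP=0\,\}.$$
All norms are operator norms.

**Lemma 2.** *Let $\xi\in\mathcal M(x,r)$, and let $W$ be a null $(s,\varepsilon)$-sum.*

*(a) $G\xi\in\mathcal M(x,r+1)$.*

*(b) $W\xi\in\mathcal M(x,r+2s)$, and $\|W\xi\|\le(2r+2s+1)^D\varepsilon\|\xi\|$.*

*(c) If $2r+3\le L^*$, then $\xi=hP$ for a Hermitian $h$ supported in $B(x,r+2)$ with $\|h\|\le2\|\xi\|$.*

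*(d) If $2s+1\le L^*$, then $\pm W\le(2s+3)^D\varepsilon H_0$.*

*Proof.* Write $\xi=OP$ as in the definition.

(a) Let $H'$ be the sum of those $Q_A$ for which $A$ meets $B(x,r)$. It is supported in $B(x,r+1)$. The operator $H_0-H'$ commutes with $H'$ and annihilates $\xi$. Since $G=p(H_0)$ for some polynomial $p$, we get $G\xi=p(H')OP$. Also $PG=0$.

(b) If $d(x,y)>r+s$, then $W_y\xi=OW_yP=0$. At most $(2r+2s+1)^D$ terms $W_y$ remain, and all are supported in $B(x,r+2s)$. Also $PW=0$.

(c) Put $P_1=P_{B(x,r+1)}$ and $P_2=P_{B(x,r+2)}$. Let $Y$ be supported in $B(x,r)$, so that $PYP=cP$ by TQO-1. Every $Q_A$ with $A\not\subseteq B(x,r+1)$ annihilates $YP$. Hence $P_1YP=PYP$, that is, $(P_1Y-c)P=0$. TQO-2 gives $(P_1Y-c)P_2=0$, and therefore
$$P_2YP_2=cP_2. \tag{2}$$
Taking $Y=O^*O$ gives $\|OP_2\|=\|\xi\|$. Taking $Y=O^*$ gives $P_2O^*P=0$. So $h=OP_2+P_2O^*$ has the required properties.

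(d) Let $B=B(y,s+1)$. TQO-2 gives $W_yP_B=0$, so $W_y=(1-P_B)W_y(1-P_B)$. Hence
$$\pm W_y\le\varepsilon(1-P_B)\le\varepsilon\sum_{A\subseteq B}Q_A .$$
Now sum over $y$. Each $A$ occurs at most $(2s+3)^D$ times. ∎

## 3. A circuit in place of $e^{iS}$

From now on, $a\lesssim b$ means $a\le Cb$ with $C$ depending only on $D$.

A unitary $U$ has **spread** at most $\sigma$ if $UOU^*$ is supported in $B(y,s+\sigma)$ whenever $O$ is supported in a ball $B(y,s)$. The spread of a product is at most the sum of the spreads.

**Lemma 3.** *Let $S$ be a $(\rho,\alpha)$-sum, where $\rho$ is an integer and $1\le\rho\le L/4$. There is a unitary $U$ of spread $\lesssim\rho$ such that, for every $O$ supported in a ball of radius $\rho$,*
$$\|UOU^*-O\|\lesssim\rho^D\alpha\|O\|,\qquad \|UOU^*-O-i[S,O]\|\lesssim\rho^{2D}\alpha^2\|O\|.$$

*Proof.* Cut $\mathbb Z_L$ into $2\lfloor L/(4\rho)\rfloor$ arcs of nearly equal length. Each has between $2\rho$ and $4\rho$ points. Colour the arcs alternately with two colours. Products of arcs partition $\Lambda$ into blocks of $2^D$ colours. The $\rho$-neighbourhoods of the blocks have diameter at most $6\rho$, and those of one colour are disjoint.

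For real $t$, let $U(t)$ be the product of all the gates $e^{itS_x}$, in a fixed order in which the sites of each colour are consecutive. Put $U=U(1)$. Any product of gates of one colour factorizes over disjoint sets of diameter at most $6\rho$, so it has spread at most $6\rho$. Thus $U(t)$ and all its partial products have spread at most $\sigma=6\cdot2^D\rho$.

Let $O$ be supported in $B(y,\rho)$, and compute $g(t)=U(t)OU(t)^*$ one gate at a time. The operator always stays supported in $B(y,\rho+\sigma)$. So the gates with $d(x,y)>2\rho+\sigma$ act trivially and can be deleted, leaving $n\lesssim\rho^D$ gates. The product rule gives
$$g'(0)=i[S,O],\qquad\|g'(t)\|\le2n\alpha\|O\|,\qquad\|g''(t)\|\le(2n\alpha)^2\|O\|.$$
Taylor's formula on $[0,1]$ gives both estimates. ∎

## 4. One step

Put $f(r)=\exp(-\ln^2r)$.

**Proposition 4.** *Let $r$ be sufficiently large, depending only on $D$, and suppose that $R=r^{4/3}\le L^*$. Let $W$ be a null $(r,1)$-sum with $\pm W\le\frac12H_0$. Let $X$ be an $(r,\varepsilon)$-sum with $\varepsilon\le f(r)$. Then there are a unitary $U$ of spread at most $R/4$ and a real number $E$ such that*
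$$U(H_0+W+X)U^*=E+H_0+W+W'+X',$$
*where*

- *$W'$ is a null $(R,\,R^{2D}\varepsilon)$-sum with $\pm W'\le R^{2D}\varepsilon H_0$;*
- *$X'$ is an $(R,\,R^{2D}f(r)\varepsilon)$-sum.*

*Proof.* Put $m=\lceil2\ln^2r\rceil$ and $\rho=\lceil4mr\rceil$. Then $2^{-m}\le f(r)$, and $\rho/R\to0$ as $r\to\infty$. All radii below are $\lesssim\rho$, and $R\le L^*\le L$. So for large $r$ the size conditions in TQO-1 and in Lemmas 2 and 3 hold.

Put $K=H_0+W$, a null $(r,2)$-sum. By TQO-1, $PX_xP=c_xP$ with $c_x$ real and $|c_x|\le\varepsilon$. Put $E=\sum_xc_x$ and replace $X_x$ by $X_x-c_x$. Now $\|X_x\|\le2\varepsilon$, and $\eta_x:=X_xP$ belongs to $\mathcal M(x,r)$.

**Step 1: solve $K\xi_x\approx\eta_x$.** Define
$$\xi_x=\sum_{j=0}^{m-1}G(-WG)^j\eta_x,\qquad\zeta_x=(-WG)^m\eta_x .$$
We claim that
$$K\xi_x=\eta_x-\zeta_x,\qquad \xi_x,\zeta_x\in\mathcal M(x,\rho-2),\qquad\|\xi_x\|\lesssim\varepsilon,\qquad\|\zeta_x\|\lesssim\rho^Df(r)\varepsilon. \tag{3}$$

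The identity follows by telescoping, because $KG=1-P+WG$ and $P$ annihilates each $(-WG)^j\eta_x$. The membership follows from Lemma 2(a,b), because $r+m(2r+1)\le\rho-2$.

For the norms, let $T=G^{1/2}WG^{1/2}$. The hypothesis $\pm W\le\frac12H_0$ gives $\|T\|\le\frac12$. Hence
$$\|G(WG)^j\|=\|G^{1/2}T^jG^{1/2}\|\le2^{-j}. \tag{4}$$
This bounds $\xi_x$. To bound $\zeta_x$, apply Lemma 2(b) to $G(-WG)^{m-1}\eta_x$, whose norm is $\lesssim2^{-m}\varepsilon$ by (4). This proves (3).

**Step 2: cancel the first order.** Lemma 2(c) gives Hermitian operators $S_x$ and $Z_x$, supported in $B(x,\rho)$, with
$$S_xP=-i\xi_x,\qquad Z_xP=\zeta_x,\qquad\|S_x\|\lesssim\varepsilon,\qquad\|Z_x\|\lesssim\rho^Df(r)\varepsilon .$$
Define the Hermitian operator
$$W'_x=X_x+i[S_x,K]-Z_x .$$
Since $KP=0$, we have
$$W'_xP=\eta_x-K\xi_x-\zeta_x=0 .$$
Only the terms $K_y$ with $d(x,y)\le\rho+r$ contribute to the commutator. So $W'_x$ is supported in $B(x,3\rho)$ and has norm $\lesssim\rho^D\varepsilon$. By Lemma 2(d), the null sum $W'=\sum_xW'_x$ satisfies $\pm W'\le bH_0$ with $b\lesssim\rho^{2D}\varepsilon$.

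**Step 3: rotate.** Take $U$ from Lemma 3 for $S=\sum_xS_x$, and define
$$X'_x=Z_x+\big(UX_xU^*-X_x\big)+\big(UK_xU^*-K_x-i[S,K_x]\big).$$
Summing the definitions of $W'_x$ and $X'_x$ over $x$ gives
$$U(K+X)U^*=K+W'+X'.$$
Each $X'_x$ is Hermitian and is supported within distance $\lesssim\rho$ of $x$. By Lemma 3 and $\varepsilon\le f(r)$,
$$\|X'_x\|\lesssim\rho^Df(r)\varepsilon+\rho^D\varepsilon^2+\rho^{2D}\varepsilon^2\lesssim\rho^{2D}f(r)\varepsilon .$$

Finally, let $C=C(D)$ be the largest implied constant. Once $\rho/R$ is small enough, $C\rho\le R/4$ and $C\rho^{2D}\le R^{2D}$. This gives all the stated bounds. ∎

## 5. Proof of Theorem 1

**Constants.** For $R=r^{4/3}$ we have $f(R)=f(r)^{16/9}$, and $16/9<2$. Also, $f$ decays faster than any power and more slowly than any exponential. So we can fix $r_0=r_0(D,\mu)\ge8$ such that every $r\ge r_0$ is large enough for Proposition 4 and satisfies
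$$R^{2D}f(r)\le\frac1r,\qquad R^{2D}f(r)^2+e^{-\mu r}\le f(R). \tag{5}$$
Put
$$r_{n+1}=r_n^{4/3},\qquad J_0=(1-e^{-\mu})f(r_0),\qquad\theta=J/J_0\le1 .$$
Since $r_{n+1}\ge2r_n$, the numbers $b_n=\theta\sum_{k<n}1/r_k$ are at most $\theta/4$. Let $N\ge0$ be the least integer with $r_{N+1}>L^*$.

**Splitting $V$ by scale.** Assign to each cube of side $\ell$ a centre $x$, so that the cube lies in $B(x,\ell/2)$ and distinct cubes of the same side have distinct centres. Let $V^{(n)}$ be the part of $V$ coming from cubes of side at most $r_n$. For every $r\ge0$,
$$\sum_{\ell>r}Je^{-\mu\ell}\le\theta f(r_0)e^{-\mu r}\le\theta e^{-\mu r}.$$
Consequently:

- $V^{(0)}$ is an $(r_0,\theta f(r_0))$-sum;
- $V^{(n+1)}-V^{(n)}$ is an $(r_{n+1}/2,\ \theta e^{-\mu r_n})$-sum;
- $\|V-V^{(N)}\|\le\theta L^De^{-\mu r_N}$.

**Induction.** We claim that for $0\le n\le N$ there are a unitary $U_n$ of spread at most $r_n/2$ and a real number $E_n$ with
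$$U_n\big(H_0+V^{(n)}\big)U_n^*=E_n+H_0+W^{(n)}+X^{(n)} .$$
Here $W^{(n)}$ is a null $(r_n,b_n)$-sum with $\pm W^{(n)}\le b_nH_0$, and $X^{(n)}$ is an $(r_n,\theta f(r_n))$-sum.

For $n=0$, take $U_0=1$, $E_0=0$, $W^{(0)}=0$ and $X^{(0)}=V^{(0)}$.

Suppose the claim holds for some $n<N$. Apply Proposition 4 to $W^{(n)}$ and $X^{(n)}$, with $r=r_n$ and $\varepsilon=\theta f(r_n)$. Put $U_{n+1}=UU_n$, $E_{n+1}=E_n+E$, and
$$W^{(n+1)}=W^{(n)}+W',\qquad X^{(n+1)}=X'+U_{n+1}\big(V^{(n+1)}-V^{(n)}\big)U_{n+1}^* .$$
The spread of $U_{n+1}$ is at most $r_{n+1}/4+r_n/2\le r_{n+1}/2$. Conjugation preserves norms, so the last term is an $(r_{n+1},\theta e^{-\mu r_n})$-sum. The first inequality in (5) now gives the claim for $W^{(n+1)}$, and the second gives it for $X^{(n+1)}$.

**Conclusion.** At $n=N$ we obtain
$$U_N(H_0+V)U_N^*-E_N=H_0+W^{(N)}+\Delta,\qquad\Delta=X^{(N)}+U_N\big(V-V^{(N)}\big)U_N^* .$$
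Here $\pm W^{(N)}\le\frac\theta4H_0=c_1JH_0$. By (5), $e^{-\mu r_N}\le f(r_N)$. Since $r_N>(L^*)^{3/4}$,
$$\|\Delta\|\le2\theta L^Df(r_N)\le2\theta L^D\exp\!\big(-\tfrac9{16}\ln^2L^*\big)\le\delta .$$
This proves (1), and with it the main theorem of [1]. ∎

## 6. Optional: a stretched-exponential bound

This section is not needed for the theorem of [1]. It shows that truncating the series by total range, instead of by the number of factors, improves $\delta$. The exponent is not optimized, and it is smaller than the one in [2].

**Proposition 5.** *There is $\gamma=\gamma(D)>0$ such that Theorem 1 holds, with a different $J_0(D,\mu)$, for*
$$\delta=\frac{2J}{J_0}L^D\exp\!\big(-\tfrac34(L^*)^\gamma\big).$$

*Proof.* Repeat Sections 4 and 5 with
$$\rho=\lceil6r\rceil,\qquad R=\Gamma r,\qquad r_{n+1}=\Gamma r_n,\qquad f(r)=e^{-r^\gamma}.$$
Here $\Gamma=\Gamma(D)\ge2$ makes $\rho/R$ as small as the proof of Proposition 4 requires. The exponent $\gamma\in(0,1)$ is defined by $(3\Gamma)^\gamma=4/3$. Only Step 1 needs a new argument.

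At stage $n$ we have $r=r_n$ and $W=\sum_{k<n}F_k$, where $F_k=W^{(k+1)}-W^{(k)}$. Put $\beta_k=r_{k+1}^{2D}f(r_k)$. Then $F_k$ is a null $(r_{k+1},\beta_k)$-sum with $\pm F_k\le\beta_kH_0$. For a possibly empty word $w=(k_1,\dots,k_j)$ with letters in $\{0,\dots,n-1\}$, put
$$|w|=3\sum_ir_{k_i+1},\qquad\beta(w)=\prod_i\beta_{k_i},\qquad\eta(w)=(-F_{k_j}G)\cdots(-F_{k_1}G)\eta_x .$$
By Lemma 2, $\eta(w)\in\mathcal M(x,r+|w|)$. Writing $wk$ for $w$ followed by the letter $k$, define
$$\xi_x=\sum_{|w|\le r}G\eta(w),\qquad\zeta_x=\sum_{w,k:\ |w|\le r<|wk|}\eta(wk).$$
Both lie in $\mathcal M(x,5r)\subseteq\mathcal M(x,\rho-2)$. Since $KG\eta(w)=\eta(w)-\sum_k\eta(wk)$, telescoping gives $K\xi_x=\eta_x-\zeta_x$.

As in (4), $\|G\eta(w)\|\le2\varepsilon\beta(w)$. For $|w|\le r$, Lemma 2(b) then gives $\|\eta(wk)\|\lesssim\rho^D\varepsilon\beta(wk)$. Subadditivity of $t^\gamma$ gives $|w|^\gamma\le\frac43\sum_ir_{k_i}^\gamma$. So for large $r_0$,
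$$\sum_w\beta(w)\,e^{|w|^\gamma/2}\le\sum_{j\ge0}\Big(\sum_{k\ge0}r_{k+1}^{2D}f(r_k)^{1/3}\Big)^j\le2 .$$
Hence (3) holds with $f(r)^{1/2}$ in place of $f(r)$, with implied constants independent of $\Gamma$. Steps 2 and 3 give the same bounds on $W'$, and show that $X'$ is an $(R,R^{2D}f(r)^{1/2}\varepsilon)$-sum.

The second condition in (5) becomes $R^{2D}f(r)^{3/2}+e^{-\mu r}\le f(R)$. It holds for large $r$, because $f(R)\ge f(r)^{4/3}$ and $\gamma<1$. The induction is unchanged. Finally, $r_N>L^*/\Gamma$ gives $f(r_N)\le\exp(-\frac34(L^*)^\gamma)$. ∎
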